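\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
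\DeclareMathOperator{\len}{length}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_Q}

\begin{document}

\title[Modular invariants of vectors and covectors]{Modular invariants of vectors and covectors: resolution of singularities and a mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of dimension $n$ over $\F_q$. We construct a resolution of singularities of $\Spec\F_q[mV\oplus dV^*]^{\GL(V)}$ for all $n$, $q$, $m$ and $d$. For $d=0$ one explicit blow-up suffices, and it is crepant when $m=n(q-1)$. The same method gives a product formula for the mass of $\GL_n(\F_q)$-representations of a local Galois group in the defining characteristic, and a Davenport--Heilbronn theorem for $\GL_n(\F_q)$ over global function fields containing $\F_q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n\geq 2$ over the field $\F_q$ of characteristic $p$, and let $G=\GL(V)$. The group $G$ acts on the space $W=mV\oplus dV^*$ of $m$ vectors and $d$ covectors, and hence on the polynomial ring $\F_q[W]$. The ring of invariants is the coordinate ring of the quotient variety
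$$X_{m,d}:=\Spec \F_q[mV\oplus dV^*]^G.$$
By Dickson's theorem \cite{Dic1911}, $X_{1,0}$ is an affine space. Chen and Wehlau \cite{CW2017} described generators for the ring of $X_{1,1}$, as conjectured by Bonnaf\'e and Kemper \cite{BK2011}. One motivation for that problem is the case of the symmetric group, where the quotient of $V\oplus V^*$ is resolved by a Hilbert scheme. In the modular case even the existence of a resolution has to be proved. Our first result supplies one for any number of vectors and covectors.

\begin{thm}\label{mt}
For all $n$, $q$, $m$ and $d$ there are a smooth variety $Y_{m,d}$ over $\F_q$ and a proper birational morphism $Y_{m,d}\to X_{m,d}$.
\end{thm}

Without covectors we can say much more. Write $x^{(q)}$ for the entrywise $q$-th power of a vector or a matrix. A \emph{Moore determinant} of the vectors $z_1,\dots,z_m$ is an $n\times n$ minor of the matrix with columns $z_i^{(q^k)}$, where $1\le i\le m$ and $0\le k\le n$. Any product of $q-1$ Moore determinants is $G$-invariant.

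\begin{thm}\label{vec}
Let $m\geq 2$. The blow-up of $X_{m,0}$ along the ideal generated by the products of $q-1$ Moore determinants is smooth. Its exceptional locus is a prime divisor of discrepancy
$$\frac{m}{q-1}-n.$$
The variety $X_{m,0}$ is log canonical if and only if $m\geq (n-1)(q-1)$, and canonical if and only if $m\geq n(q-1)$. It is log terminal, respectively terminal, if and only if the corresponding inequality is strict. It has a crepant resolution if and only if $m=n(q-1)$.
\end{thm}

Wood and Yasuda \cite{WY2015} showed that the arithmetic counterpart of the Hilbert scheme is Bhargava's mass formula \cite{Bha2007}. Our resolutions have such a counterpart too. Let $K=\F_Q((t))$ with $\F_q\subseteq\F_Q$, and let $\Gal_K$ be its absolute Galois group. A continuous homomorphism $\rho:\Gal_K\to G$ has an exponent $a(\rho)\in\mathbb N$, defined in Section~\ref{lang}. It is $q-1$ times the function $\mathbf v$ which \cite{WY2015} attaches to the standard representation. For $G=\GL_2(\F_2)\cong S_3$, the number $2a(\rho)$ is the discriminant exponent of the corresponding cubic algebra.

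\begin{thm}\label{mass}
We have
$$\frac1{|G|}\sum_{\rho:\Gal_K\to G}T^{a(\rho)}=\frac{1-T^{q-1}}{1-T}\prod_{i=1}^{n-1}\frac{1-Q^iT^q}{1-Q^iT}.$$
\end{thm}

Now let $K$ be a global function field of genus $\gamma$, with constant field $\F_Q\supseteq\F_q$ and zeta function $\zeta$. The \emph{height} of $\rho:\Gal_K\to G$ is the integer
$\frac1{q-1}\sum_\pp a(\rho|_{\Gal_{K_\pp}})\deg\pp$.

\begin{thm}\label{count}
Let $\mathcal N(h)$ be the number of continuous surjections $\Gal_K\to G$ of height $h$, and put $s=n(q-1)$. As $h\to\infty$,
$$\frac{\mathcal N(h)}{|G|}\sim\frac{|\Pic^0(K)|\,Q^{1-\gamma}}{Q-1}\cdot\frac{\zeta(2)\zeta(3)\cdots\zeta(n)}{\zeta(s)\zeta(s+1)\cdots\zeta(s+n-1)}\cdot Q^{sh}.$$
\end{thm}

\begin{rem}
(1) For general $m$ and $d$, earlier work describes $X_{m,d}$ birationally; see Steinberg \cite{Ste1987}, Chen--Wehlau \cite{CW2019} and Chen--Tang \cite{CT2019}. Generators for all vector invariants are known for $\SL_2(\F_p)$ \cite{CSW2010}. We do not obtain generators for $\F_q[W]^G$ here.

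(2) Crepant resolutions of modular quotients were known for symmetric groups \cite{KT2001}, for some actions of $\mathbb Z/p$ \cite{Yas2014}, and in some examples of dimension three and four \cite{Yam2021,Fan2023}. To our knowledge Theorem~\ref{vec} gives the first series for groups of Lie type of unbounded rank.

(3) For $n=q=2$, Theorem~\ref{count} counts non-cyclic cubic fields by discriminant, and the quotient of zeta values is $1/\zeta(3)$. This is the theorem of Davenport and Heilbronn \cite{DH1971}, which was proved in characteristic $2$ in \cite{BSW2015}. In general our height is not a discriminant. It is the height attached to a representation, as in \cite{ESZ2023}, and the counting problem is of the kind posed for wild stacks by Darda and Yasuda \cite{DY2025}. Earlier wild counts include abelian $p$-groups \cite{Lag2015} and certain $p$-groups of class two \cite{GS2025}.
\end{rem}

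\section{Lang's Theorem and Frobenius modules}\label{lang}

From now on $\F=\F_q$, schemes are over $\F$, and $\GL_n$ denotes the algebraic group, so that $G=\GL_n(\F)$. Lang's Theorem \cite{Lan1956} says that
$$\GL_n\to\GL_n,\qquad g\mapsto g\,(g^{(q)})^{-1}$$
is a finite \'etale Galois covering for the action of $G$ by right multiplication.

A \emph{Frobenius module} over a field $K\supseteq\F$ is an $n$-dimensional $K$-space $D$ with an additive map $\ph:D\to D$ such that $\ph(cx)=c^q\ph(x)$ and $\ph(D)$ spans $D$. In a basis, $\ph(x)=Ax^{(q)}$ with $A\in\GL_n(K)$. A change of basis replaces $A$ by $gA(g^{(q)})^{-1}$. Over a separable closure $K^s$ we can write $A=g(g^{(q)})^{-1}$, and then the vectors fixed by $\ph$ form the space $g\F^n$. The action of $\Gal_K$ on this space gives an equivalence between Frobenius modules and continuous $n$-dimensional representations of $\Gal_K$ over $\F$ \cite[Proposition 4.1.1]{Katz1973}.

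Suppose that $K$ is the fraction field of a discrete valuation ring $\OO\supseteq\F$, and extend the absolute value to $K^s$. For $x\in D$ let $\|x\|$ be the largest absolute value of an entry of $g^{-1}x$. We call $x$ \emph{bounded} if $\|x\|\le1$. The next lemma is well known; compare \cite{Gar2002}.

\begin{lem}\label{bdd}
The bounded vectors form a $\ph$-stable lattice $D^+$, which contains every $\ph$-stable lattice.
\end{lem}

\begin{proof}
The norm $\|\cdot\|$ is equivalent to the coordinate norm of a $K$-basis, so its unit ball is a lattice. We have $\|\ph^k x\|=\|x\|^{q^k}$. Thus $D^+$ is stable, and the iterates of an unbounded vector lie in no lattice.
\end{proof}

For a stable lattice $\Lambda$ put $a(\Lambda)=\ord\det A$, where $A$ is the matrix of $\ph$ in a basis of $\Lambda$. For stable lattices $\Lambda\subseteq\Lambda'$, the change of basis formula gives
\begin{equation}\label{index}
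a(\Lambda)=a(\Lambda')+(q-1)\len(\Lambda'/\Lambda).
\end{equation}
We call $\Lambda$ \emph{maximal} if $\Lambda=D^+$. If $D$ corresponds to $\rho$, we define $a(\rho):=a(D^+)$.

\section{Logarithmic smoothness and Lafforgue's Theorem}\label{log}

All log schemes and their fibre products are taken in the fine and saturated category, and $\Spec\F$ has the trivial log structure. Such a fibre product is finite over the fibre product of the underlying schemes. We use the following facts about a log smooth scheme $S$ of finite type over $\F$.

\begin{itemize}
\item[(L1)] $S$ is normal. The open set $S^\circ$ where its log structure is trivial is dense, and the log structure consists of the functions invertible on $S^\circ$ \cite{Kato1994,Niz2006}. Hence a morphism of the underlying schemes of two such log schemes is a log morphism if it respects these open sets.
\item[(L2)] A morphism $f:S\to S'$ is log smooth if $f^*\Omega^{\log}_{S'}\to\Omega^{\log}_S$ is locally split injective \cite[(3.12)]{Kato1989}.
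\item[(L3)] Some log blow-up of $S$ has smooth underlying scheme \cite[Theorem 5.10]{Niz2006}. It is proper over $S$ and is an isomorphism over $S^\circ$.
\end{itemize}

Let $\overline P\to\mathbb P(\Mat_n)$ be the variety of complete collineations, that is, the wonderful compactification of $\PGL_n$. Let $\MM$ be the total space of the pull-back of $\OO(-1)$ to $\overline P$. Then $\MM$ is the closure of $\GL_n$ in $\overline P\times\Mat_n$, so it is proper over $\Mat_n$. Geometrically it is covered by the $\GL_n\times\GL_n$-translates of the standard chart
\begin{equation}\label{chart}
u^-\cdot{\rm diag}(t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_n)\cdot u^+,
\end{equation}
where $t\in\A^n$ and $u^-,u^+$ are lower and upper unitriangular. Thus $\MM$ is log smooth with $\MM^\circ=\GL_n$, and the Lie algebra of $\GL_n\times\GL_n$ generates its log tangent bundle.

The one deep result needed for Theorem~\ref{mt} is the following.

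\begin{thm}[Lafforgue \cite{Laf1999}, {\cite[Chapter 3]{Laf2003}}]\label{laf}
The variety $\PGL_n^3/\PGL_n$ has a projective $\PGL_n^3$-equivariant compactification $\overline\Omega$ with these properties.
\begin{enumerate}
\item The three projections to $\PGL_n^2/\PGL_n\cong\PGL_n$ extend to morphisms $\overline\Omega\to\overline P$.
\item There is a smooth morphism from $\overline\Omega$ to the quotient stack of a normal toric variety by its torus, and $\PGL_n^3/\PGL_n$ is the preimage of the open point.
\end{enumerate}
\end{thm}

In particular $\overline\Omega$ is log smooth. The corresponding smoothness assertion for arbitrarily many factors is false, as explained in the erratum to \cite{Laf1999}. We use only three factors.

\section{Sketch of the proof of Theorem \ref{mt}}

A general point of $X_{m,d}$ is a Frobenius module with $m$ vectors and $d$ covectors. When the point specializes, the Frobenius iterates of the vectors generate a lattice, and so do those of the covectors. Let $A$ and $B$ be the matrices of Frobenius on these two lattices, and let $C$ be the matrix of the pairing between them. These matrices may become singular, but they always satisfy
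\begin{equation}\tag{$T$}\label{T}
B^{\mathsf T}CA=C^{(q)}.
\end{equation}
For $m=d=1$, the matrices $A$ and $B$ are companion matrices of Dickson invariants and $C$ is the matrix in the relation $(T_{00})$ of Chen and Wehlau, up to transposition. The equation \eqref{T} then contains their relations $(T_j)$ and $(T_j^*)$ for $1\le j\le n-1$ \cite{CW2017}.

The proof has four steps.
\begin{enumerate}
\item Construct a smooth variety $Y_m$ of tuples $(A,v_1,\dots,v_m)$ up to change of basis.
\item Resolve the singularities of the equation \eqref{T} equivariantly.
\item Combine these to obtain a smooth variety $Y_{m,d}$ birational to $X_{m,d}$.
\item Show that a discrete valuation has a centre on one of these two varieties exactly when it has a centre on the other.
\end{enumerate}
Theorems \ref{vec}, \ref{mass} and \ref{count} do not depend on step (2).

\section{Generating tuples}

For any $A\in\Mat_n$ put $\ph(x)=Ax^{(q)}$. For $m\ge1$ let $U_m\subset\Mat_n\times(\A^n)^m$ be the open set of tuples $(A,v_1,\dots,v_m)$ such that the vectors $\ph^kv_i$, $k\geq0$, span. The group $\GL_n$ acts by
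$$g\cdot(A,v_1,\dots,v_m)=\big(gA(g^{(q)})^{-1},gv_1,\dots,gv_m\big).$$
The quotient is a Frobenius twisted form of the noncommutative Hilbert scheme \cite{Rei2005}, and it has similar charts. For $\alpha\in\mathbb N^m$ with $\sum\alpha_i=n$, let $\delta_\alpha$ be the determinant of the vectors $\ph^kv_i$ with $0\le k<\alpha_i$.

\begin{prop}\label{Ym}
There is a smooth quasi-projective variety $Y_m$ over which $U_m$ is a Zariski locally trivial principal $\GL_n$-bundle. The open sets $\{\delta_\alpha\neq0\}$ cover $Y_m$, and each is isomorphic to $\A^{mn}$.
\end{prop}

\begin{proof}
At a geometric point of $U_m$, let $D_i$ be the smallest $\ph$-stable subspace containing $v_1,\dots,v_i$, and put $\alpha_i=\dim D_i/D_{i-1}$. The vectors $\ph^kv_i$ with $k<\alpha_i$ give a basis of $D_i/D_{i-1}$. Hence $\delta_\alpha\ne0$.

On $\{\delta_\alpha\neq0\}$ a unique element of $\GL_n$ carries these $n$ vectors to the standard basis. So this open set is the product of $\GL_n$ and the slice on which they are the standard basis. On the slice, $\ph^{\alpha_i}v_i$ is a column of $A$ if $\alpha_i>0$ and is $v_i$ if $\alpha_i=0$. These $m$ vectors are arbitrary and all other entries are prescribed. Thus the slice is $\A^{mn}$.

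The slices glue to the quotient $Y_m$. The $\delta_\alpha$ are sections of the line bundle $L$ associated with the character $\det$. Their non-vanishing loci form an affine cover, so $L$ is ample.
\end{proof}

\section{Resolving the matrix equation}

Let $Z\subset\GL_n^3$ be the variety of invertible solutions $(A,B,C)$ of \eqref{T}. Solving for $B$ shows that $Z\cong\GL_n^2$. The group $\Gamma=\GL_n\times\GL_n$ acts on $\Mat_n^3$ and on $Z$ by
$$(g,h)\cdot(A,B,C)=\big(gA(g^{(q)})^{-1},\ hB(h^{(q)})^{-1},\ (h^{\mathsf T})^{-1}Cg^{-1}\big).$$
We first make the left hand side of \eqref{T} into a log smooth map. The group $\GL_n^{r+1}$ acts on $\Mat_n^r$ by $(A_i)\mapsto(g_{i-1}A_ig_i^{-1})$.

\begin{lem}\label{mult}
For $r=2,3$ there is a log smooth scheme $\TT_r$ with an action of $\GL_n^{r+1}$ and a proper equivariant morphism to $\Mat_n^r$ which identifies $\TT_r^\circ$ with $\GL_n^r$. Each factor extends to a log morphism $\TT_r\to\MM$, and the product of the factors extends to a log smooth morphism $\TT_r\to\MM$.
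\end{lem}

\begin{proof}
Identify $\PGL_n^3/\PGL_n$ with $\PGL_n^2$ so that the three projections of Theorem~\ref{laf} are the two factors and their product. Let $\TT_2$ be the total space of the sum of the two line bundles on $\overline\Omega$ obtained by pulling back $\OO(-1)$ along the factors. Add the two coordinate hyperplanes of this bundle to the boundary. Then $\TT_2$ is log smooth and proper over $\Mat_n^2$, we have $\TT_2^\circ=\GL_n^2$, and both factors extend.

The third projection and matrix multiplication give a morphism $\TT_2\to\overline P\times\Mat_n$. By density it lands in $\MM$, and by (L1) it is a log morphism. It is equivariant for a projection $\GL_n^3\to\GL_n^2$. Since the Lie algebra of $\GL_n^2$ generates the log tangent bundle of $\MM$, the morphism is surjective on log tangent spaces. It is therefore log smooth by (L2).

Now put $\TT_3=\TT_2\times_\MM\TT_2$. Here the first copy parametrizes $(A_1,A_2A_3)$ and maps to $\MM$ by its second factor, while the second copy parametrizes $(A_2,A_3)$ and maps by the product. The projection to the first copy is a base change of the product map, so it is log smooth. Hence $\TT_3$ is log smooth, and so is the triple product. The other assertions follow from the case $r=2$.
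\end{proof}

The right hand side of \eqref{T} causes no further singularities, because Frobenius has zero differential. Lafforgue used this transversality to compactify the Lang isogeny \cite{Laf1999}. We need the following form of it. The Frobenius $\Fr$ of a log scheme over $\F$ is the $q$-th power map on the structure sheaf and on the sheaf of monoids. It commutes with all morphisms.

\begin{lem}\label{eq}
Let $f,e:\TT\to\MM$ be morphisms of log schemes of finite type over $\F$, with $f$ log smooth. Then the equalizer of $f$ and $\Fr\circ e$ is log smooth over $\F$.
\end{lem}

\begin{proof}
Let $S_0\subset S$ be a strict closed immersion whose ideal $I$ satisfies $I^2=0$, and let $z_0:S_0\to\TT$ satisfy $fz_0=\Fr ez_0$. The $q$-th power map kills $I$ and is trivial on $1+I$. So the Frobenius of $S$ factors through a log morphism $F':S\to S_0$.

The morphism $ez_0F':S\to\MM$ extends $fz_0$. As $f$ is log smooth, $z_0$ extends \'etale locally to some $z:S\to\TT$ with $fz=ez_0F'$. Then $\Fr ez=ez\Fr=ez_0F'=fz$. Thus $z$ factors through the equalizer, which proves the infinitesimal criterion.
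\end{proof}

\begin{prop}\label{Z}
There is a smooth $\Gamma$-variety $\widetilde Z$ containing $Z$ as a dense open subset, such that the inclusion of $Z$ in $\Mat_n^3$ extends to a proper equivariant morphism $\widetilde Z\to\Mat_n^3$.
\end{prop}

\begin{proof}
Denote the three factors on $\TT_3$ by $B^{\mathsf T},C,A$. Let $f$ be their product and $e$ the middle factor, and let $Z'$ be the equalizer of $f$ and $\Fr\circ e$. It is finite over $\TT_3$, hence proper over $\Mat_n^3$. By Lemmas \ref{mult} and \ref{eq} it is log smooth. Its log structure is trivial exactly over $\GL_n^3$, where it coincides with $Z$. So $Z$ is dense in $Z'$ by (L1).

The group $\Gamma$ acts on $\TT_3$ through the homomorphism
$$(g,h)\mapsto\big((h^{(q)\mathsf T})^{-1},\ (h^{\mathsf T})^{-1},\ g,\ g^{(q)}\big)\in\GL_n^4.$$
Both $f$ and $\Fr\circ e$ are equivariant for the action on $\MM$ of the first and last entries. Hence $\Gamma$ acts on $Z'$.

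Let $\widetilde Z\to Z'$ be a log blow-up as in (L3). It is defined by a coherent ideal in the sheaf of monoids modulo units. The pull-back of this sheaf along a geometric orbit map $\Gamma\to Z'$ is constant, and $\Gamma$ is connected. So the ideal is $\Gamma$-stable and the action lifts to $\widetilde Z$.
\end{proof}

\section{Proofs of Theorems \ref{mt} and \ref{vec}}

\begin{proof}[Proof of Theorem \ref{mt}]
Exchanging $V$ and $V^*$ if necessary, we may assume $m\geq1$. If $d=0$ put $Y=Y_m$. If $d\ge1$ put
$$\widetilde U=\widetilde Z\times_{\Mat_n\times\Mat_n}(U_m\times U_d),$$
where the maps to $\Mat_n\times\Mat_n$ record $(A,B)$. This is a dense open subset of $\widetilde Z\times\A^{n(m+d)}$, so it is smooth and irreducible. It maps equivariantly to $U_m\times U_d$, which is a Zariski locally trivial $\Gamma$-bundle. Over each trivializing chart, $\widetilde U$ is the product of $\Gamma$ and the preimage of the slice. These preimages glue to a smooth quotient $Y=\widetilde U/\Gamma$. It is separated, being proper over the vector bundle $(U_m\times U_d\times\Mat_n)/\Gamma$ on $Y_m\times Y_d$. We show that $Y_{m,d}:=Y$ has the required properties.

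Let $Y^\circ\subset Y$ be the dense open set where the matrices are invertible. Let $W^\circ\subset W$ be the open set of those $(z,y)$ for which the Frobenius iterates of the $z_i$ span and, if $d\ge1$, those of the $y_j$ span. The group $G$ acts freely on $W^\circ$. Put $X=X_{m,d}$ and $X^\circ=W^\circ/G$.

\smallskip
\textsc{Claim 1}: $Y^\circ\cong X^\circ$.

If $d\geq1$, use the second factor of $\Gamma$ to make $C=1$. Then \eqref{T} says $B^{\mathsf T}=A^{-1}$. By Lang's Theorem the map
\begin{equation}\label{langmap}
(g,z,y)\mapsto(A,v,w)=\big(g(g^{(q)})^{-1},\ gz,\ (g^{\mathsf T})^{-1}y\big)
\end{equation}
induces a $\GL_n$-equivariant isomorphism $(\GL_n\times W)/G\cong\GL_n\times W$. Here $\ph^kv_i=gz_i^{(q^k)}$, and similarly for the $w_j$. So the spanning conditions correspond. Dividing by $\GL_n$ proves the claim.

\smallskip
\textsc{Claim 2}: Let $\OO\supseteq\F$ be a discrete valuation ring with fraction field $K$. A $K$-point of $Y^\circ=X^\circ$ extends to an $\OO$-point of $Y$ if and only if it extends to an $\OO$-point of $X$.

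Represent the point by $(A,B,C,v,w)$ over $K$, omitting $B,C,w$ if $d=0$. Let $(z,y)\in W(K^s)$ lie over it. Since $W\to X$ is finite, the point extends to $X$ if and only if all entries of $z$ and $y$ have absolute value at most $1$. By \eqref{langmap}, this says that the $v_i$ and the $w_j$ are bounded in the Frobenius modules defined by $A$ and $B$.

An $\OO$-point of $Y$ has a representative with entries in $\OO$. The standard lattices are then stable and contain the $v_i$ and $w_j$. These are therefore bounded, by Lemma~\ref{bdd}.

Conversely, suppose that they are bounded. The iterates of the $v_i$ generate a stable lattice by Lemma~\ref{bdd}, and so do the iterates of the $w_j$. After applying an element of $\Gamma(K)$, both lattices are $\OO^n$. Then $(A,v)\in U_m(\OO)$ and $(B,w)\in U_d(\OO)$. By \eqref{T}, the pairing defined by $C$ takes values in $\F$ on vectors fixed by Frobenius. Hence it takes values in $\OO$ on bounded vectors, and $C\in\Mat_n(\OO)$. Since $\widetilde Z\to\Mat_n^3$ is proper, $(A,B,C)$ extends to an $\OO$-point of $\widetilde Z$. This proves the claim.

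\smallskip
Apply Claim 2 to the local rings of the prime divisors of $Y$. It shows that no invariant has a pole on $Y$, so the birational map is a morphism $\pi:Y\to X$. The valuative criterion of properness may be checked on discrete valuation rings whose generic point lies in a given dense open set. Hence Claim 2 also shows that $\pi$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vec}]
We first identify $\pi:Y_m\to X$ with the blow-up. In \eqref{langmap} we have $\det A=(\det g)^{1-q}$. So a product of $q-1$ Moore determinants pulls back to $\det A$ times the product of the corresponding minors of $(\ph^kv_i)$. These minors have no common zero. Thus the ideal pulls back to the ideal of the prime divisor $H=\{\det A=0\}$, and $\pi$ factors through a proper birational morphism to the blow-up.

By Cramer's rule, the coordinates on the chart $\{\delta_\alpha\ne0\}$ have the form $\pm\delta\,\delta_\alpha^{q-2}/\delta_\alpha^{q-1}$, where $\delta$ is a minor. They are therefore regular on the corresponding chart of the blow-up. So the morphism to the blow-up is an isomorphism.

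The set $W\setminus W^\circ$ is the union of the subspaces $mV'$, where $V'$ runs over the $\F$-rational hyperplanes of $V$. It has codimension $m\geq2$. Hence $H$ is the exceptional locus of $\pi$. Also $(q-1)K_X\sim0$, since the $(q-1)$-th power of the volume form of $W$ is invariant.

An element $g$ acts on $\Mat_n\times(\A^n)^m$ with determinant $(\det g)^{n-nq+m}$, and on the Lie algebra of $\GL_n$ with determinant $1$. It multiplies $\det A$ by $(\det g)^{1-q}$. Therefore
$$\omega_{Y_m}\cong L^{n(q-1)-m},\qquad \OO(H)\cong L^{1-q}.$$
The ample bundle $L$ is not torsion, because $\pi$ has a proper fibre of positive dimension. Comparing exponents gives $K_{Y_m}=\pi^*K_X+\epsilon H$ with $\epsilon=\frac m{q-1}-n$.

As $Y_m$ is smooth, $X$ is canonical exactly when $\epsilon\geq0$ and terminal exactly when $\epsilon>0$. Up to smooth morphisms, $(Y_m,H)$ is the pair formed by $\Mat_n$ and the determinant hypersurface, which has the log resolution $\MM$. By \eqref{chart}, along the divisor over the matrices of corank $j$ the determinant vanishes to order $j$ and the Jacobian to order $j^2-1$. The log discrepancies over $X$ of these divisors are thus $j^2+\epsilon j$ for $1\le j\le n$. So $X$ is log canonical exactly when $\epsilon\geq-1$ and log terminal exactly when $\epsilon>-1$.

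If $\epsilon=0$ then $\pi$ is crepant. If $\epsilon<0$ then $X$ is not canonical, so it has no crepant resolution. Finally, $X$ is $\mathbb Q$-factorial, and it is singular because $G$ contains no pseudo-reflection on $W$. Every resolution therefore has an exceptional divisor, and none is crepant if $\epsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{mass}}

Let $\kappa=\F_Q$, $\OO=\kappa[[t]]$ and $K=\kappa((t))$. By a \emph{lattice} we now mean a stable lattice in some Frobenius module over $K$. The \emph{mass} of a collection of objects is the sum of $1/|\Aut|$ over their isomorphism classes. Denote the left hand side of Theorem~\ref{mass} by $\Phi(T)$. By Section~\ref{lang},
$$\Phi(T)=\sum_{\Lambda\text{ maximal}}\frac{T^{a(\Lambda)}}{|\Aut\Lambda|}.$$
Normalize the Haar measure of $\GL_n(K)$ so that $\GL_n(\OO)$ has measure $1$.

\begin{lem}\label{haar}
The matrices $A\in\Mat_n(\OO)$ which define a lattice isomorphic to $\Lambda$ form an open set of measure $1/|\Aut\Lambda|$.
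\end{lem}

\begin{proof}
This set is the image of the map $\theta(g)=gA(g^{(q)})^{-1}$ on $\GL_n(\OO)$. Since $d(g^{(q)})=0$, we have $d\theta\cdot\theta^{-1}=dg\cdot g^{-1}$. So $\theta$ is a local isomorphism which preserves Haar measure. Its fibres are the cosets of $\Aut\Lambda$.
\end{proof}

The nonsingular matrices in $\Mat_n(\OO)$ fall into cosets $A\,\GL_n(\OO)$, one for each submodule $M=A\OO^n$ of finite colength. Thus a mass can be computed by summing over $M$ and averaging over the coset. Hermite normal forms give
$$I(T):=\sum_MT^{\len(\OO^n/M)}=\prod_{i=0}^{n-1}\frac1{1-Q^iT}.$$

To isolate the maximal lattices we use M\"obius inversion. Let $N$ be a finite $\OO$-module with a $q$-semilinear map $\ph$. Let $\mu(N)$ be the M\"obius function of its poset of $\ph$-stable submodules. It vanishes unless $N$ is a sum of simple submodules.

If $N$ is simple, then $tN=0$ because $tN$ is stable, and $\ph$ is zero or bijective. So we need only consider modules $N=\kappa^c\oplus N_1$ killed by $t$, with $\ph$ zero on $\kappa^c$ and bijective on $N_1$. The two summands have no common composition factor. Hence
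$$\mu(N)=(-1)^cQ^{\binom c2}\mu(N_1),\qquad \Aut N=\GL_c(\kappa)\times\Aut N_1.$$

\begin{lem}\label{mob}
Put $\mu_e=\sum_{\dim N_1=e}\mu(N_1)/|\Aut N_1|$. Then $\mu_0=1$, $\mu_1=-1$ and $\mu_e=0$ for $e\geq2$.
\end{lem}

\begin{proof}
The number $\mu_e$ is the average of $\mu$ over the $|\GL_e(\kappa)|$ bijective semilinear maps on $\kappa^e$. Let $e\ge1$. For each such map, the sum of $\mu(N')$ over the stable subspaces $N'$ is zero. We average this identity. A given $j$-dimensional subspace is stable with probability $1/\qbin ej$, and the induced map on it is then uniformly distributed. We obtain $\mu_0+\dots+\mu_e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
The sum of $\mu(\Lambda'/\Lambda)$ over the stable lattices $\Lambda'\supseteq\Lambda$ is $1$ if $\Lambda$ is maximal and $0$ otherwise. Exchange the order of summation and describe $\Lambda$ as the kernel of a surjection. By \eqref{index},
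\begin{equation}\label{inv}
\Phi(T)=\sum_N\frac{\mu(N)}{|\Aut N|}\,T^{(q-1)\dim N}\sum_{\Lambda'}\frac{T^{a(\Lambda')}}{|\Aut\Lambda'|}\,|{\rm Sur}(\Lambda',N)|,
\end{equation}
where ${\rm Sur}$ denotes the set of surjections commuting with $\ph$.

We compute the inner sum by Lemma~\ref{haar}, for $N=\kappa^c\oplus N_1$ with $\dim N_1=e$. There are $\prod_{i=0}^{c+e-1}(Q^n-Q^i)$ linear surjections $\sigma:\OO^n\to N$. Fix one, and let $\sigma'$ be the linear map which agrees with $\ph\circ\sigma$ on the standard basis. Its image is $N_1$. The map $\sigma$ commutes with $\ph$ if and only if $\sigma\circ A=\sigma'$. This forces $M=A\OO^n$ to satisfy $\sigma(M)=N_1$. For such an $M$, as $A$ runs over its coset, $\sigma\circ A$ is uniformly distributed over the $\prod_{i=0}^{e-1}(Q^n-Q^i)$ surjections onto $N_1$.

The submodule $\sigma^{-1}(N_1)$ has colength $c$. So the inner sum of \eqref{inv} equals
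$$T^cJ_e(T)\prod_{i=e}^{c+e-1}(Q^n-Q^i),$$
where $J_e$ counts by colength the submodules of $\OO^n$ which map onto a given quotient $\kappa^e$. We have $J_0=I$ and $J_1=(1-T)I$. By Lemma~\ref{mob}, no other $e$ contributes. The $Q$-binomial theorem now gives
\begin{align*}
\frac{\Phi(T)}{I(T)}&=\sum_c(-1)^cQ^{\binom c2}T^{qc}\left(\qbin nc-T^{q-1}(1-T)\,Q^c\qbin{n-1}c\right)\\
&=\big((1-T^q)-T^{q-1}(1-T)\big)\prod_{i=1}^{n-1}(1-Q^iT^q)\\
&=(1-T^{q-1})\prod_{i=1}^{n-1}(1-Q^iT^q).\qedhere
\end{align*}
\end{proof}

\begin{coro}\label{dens}
Maximality of the lattice defined by a nonsingular $A\in\Mat_n(\OO)$ is a congruence condition modulo $t^q$. Its density is $\prod_{j=0}^{n-1}(1-Q^{-s-j})$, where $s=n(q-1)$.
\end{coro}

\begin{proof}
A minimal stable lattice properly containing $\OO^n$ lies in $t^{-1}\OO^n$. Since $\ph(t^{-1}x)=t^{-q}Ax^{(q)}$, the stability of a lattice between $\OO^n$ and $t^{-1}\OO^n$ depends only on $A$ modulo $t^q$. The additive probability measure on $\Mat_n(\OO)$ is $|\det A|^n\prod_{i=1}^n(1-Q^{-i})$ times our Haar measure. So the density is $\Phi(Q^{-n})\prod_{i=1}^n(1-Q^{-i})$, and Theorem~\ref{mass} evaluates it.
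\end{proof}

\begin{rem}
In the proof of Proposition~\ref{Ym}, the points of $Y_m$ with given $\alpha$ form an affine space of dimension $\sum_i(\alpha_1+\dots+\alpha_i)$. Hence $|Y_m(\F_Q)|=Q^n\qbin{n+m-1}n$. For $m=n(q-1)$ this equals $Q^{mn}\Phi(Q^{-n})$, as Yasuda's wild McKay correspondence \cite{Yas2017} requires of a crepant resolution. The Euler characteristic of that resolution is $\binom{nq-1}n$. For $n=2$ and $q>2$ it differs from the number $q^2-1$ of conjugacy classes of $G$.
\end{rem}

\section{Proof of Theorem \ref{count}}

Let $K$ be a global function field as in the introduction, and let $|\pp|$ denote the size of the residue field at a place $\pp$. A \emph{pair} of height $h$ is a vector bundle $E$ of rank $n$ and degree $-h$ on the curve of $K$, together with an injective map $\ph:\Fr^*E\to E$. Since $\det\ph$ is a nonzero section of $(\det E)^{1-q}$, we have
$$(q-1)h=\sum_\pp a(E_\pp)\deg\pp\geq 0.$$
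The generic fibre of a pair is a Frobenius module. We call the pair \emph{irreducible} or \emph{surjective} if the corresponding $\rho$ is. A pair has at most $|G|$ automorphisms, so masses and numbers of pairs agree up to a bounded factor.

In a Frobenius module over $K$, the lattice spanned by a given basis is stable with $a=0$ at almost all places. It is maximal there by \eqref{index}. So the maximal lattices glue to a vector bundle. Consequently $\mathcal N(h)/|G|$ is the mass of the surjective pairs of height $h$ which are maximal at every place.

By Siegel's formula \cite{HN1975}, the bundles of rank $n$ and any given degree have mass
\begin{equation}\label{siegel}
\beta=\frac{|\Pic^0(K)|}{Q-1}\,Q^{(n^2-1)(\gamma-1)}\,\zeta(2)\cdots\zeta(n).
\end{equation}

We first control the very unstable bundles. Consider a full flag of subbundles $E_1\subset\dots\subset E_n=E$, and put $L_i=E_i/E_{i-1}$ and $b_i=-\deg L_i$. Call the flag \emph{reduced} if $b_{i+1}\geq b_i-2\gamma$ for all $i$. Reduced flags exist: choose each $L_i$ of maximal degree in $E/E_{i-1}$ and apply Riemann--Roch to $E_{i+1}/E_{i-1}$. The \emph{spread} of $E$ is the least value of $b_n-b_1$ over its reduced flags. Implied constants below depend only on $K$, $n$ and $q$.

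\begin{lem}\label{cusp}
The irreducible pairs of height $h$ have mass $O(Q^{sh})$. Moreover there is a function $\eta(R)$, tending to $0$ as $R\to\infty$, such that for all $h$:
\begin{enumerate}
\item the bundles of degree $-h$ and spread greater than $R$ have mass at most $\eta(R)$;
\item the irreducible pairs of height $h$ and spread greater than $R$ have mass at most $\eta(R)Q^{sh}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choosing a flag can only decrease an automorphism group. So we may bound masses by summing over bundles with a reduced flag. Put
$$\Delta=\sum_{i<j}(b_j-b_i)=\sum_r r(n-r)(b_{r+1}-b_r).$$
Counting successive extensions shows that the flagged bundles with given $b$ have mass
$$\left(\frac{|\Pic^0(K)|}{Q-1}\right)^nQ^{-\sum_{i<j}\chi(L_i\otimes L_j^{-1})}=O(Q^{-\Delta}).$$
The bundle $\mathcal Hom(\Fr^*E,E)$ is filtered by line bundles of degrees $qb_i-b_j$, whose sum is $sh$. Writing $x\lesssim y$ for $x\le y+O(1)$, we get
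\begin{equation}\label{h0}
\dim\Hom(\Fr^*E,E)\lesssim sh+\sum_{i,j}\max(b_j-qb_i,0).
\end{equation}

Suppose that $E$ carries an irreducible $\ph$. For $1\le r<n$ the map $\Fr^*E_r\to E/E_r$ is nonzero, so $b_j\le qb_i$ for some $i\le r<j$. As the flag is reduced, this gives $b_r\lesssim b_{r+1}\lesssim qb_r$. Put $\varepsilon=q^{1-n}$. It follows that $0\lesssim b_i$ and $\varepsilon b_j\lesssim b_i$ for all $i,j$. The terms of \eqref{h0} with $j\le i$ are therefore bounded. For $i<j$ we have $\varepsilon(b_j-b_i)\lesssim(q-1)b_i$, and so
$$\max(b_j-qb_i,0)\lesssim(1-\varepsilon)(b_j-b_i).$$
Thus the irreducible pairs with a reduced flag of type $b$ have mass $O(Q^{sh-\varepsilon\Delta})$.

The type $b$ is determined by $h$ and the differences $b_{r+1}-b_r\geq-2\gamma$. Hence $\sum_bQ^{-\varepsilon\Delta}$ and $\sum_bQ^{-\Delta}$ are dominated by convergent series independent of $h$. All the assertions follow.
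\end{proof}

\begin{lem}\label{tail}
The irreducible pairs of height $h$ which are not maximal at $\pp$ have mass $O(|\pp|^{-2}Q^{sh})$.
\end{lem}

\begin{proof}
Such a pair $E$ lies in a pair $E'$ for which $N=E'/E$ is simple and supported at $\pp$. The pair $E'$ is irreducible of height at most $h-\deg\pp$. By Lemma~\ref{cusp} there are $O(|\pp|^{-s}Q^{sh})$ choices for $E'$. We count the quotients $N$ of its fibre at $\pp$, noting that $s\geq n\geq2$.

The quotients on which $\ph$ is bijective factor through the largest such quotient. By Lang's Theorem they correspond to certain subspaces of an $\F$-space of dimension at most $n$. There are $O(1)$ of them.

Every other simple quotient is given by a hyperplane containing the image of $\ph$. If $\ph$ is nonzero on the fibre, there are $O(|\pp|^{n-2})$ such hyperplanes, which suffices. If $\ph$ is zero on the fibre, there are $O(|\pp|^{n-1})$. This suffices when $q\geq3$, as then $s\geq2n$. When $q=2$ and $\ph$ is zero on the fibre, $E'(\pp)$ is again a pair. It has height $h-(n+1)\deg\pp$ and determines $E'$. So in this case there are only $O(|\pp|^{-s(n+1)}Q^{sh})$ choices for $E'$, which suffices again.
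\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Fix $R$ and a finite set $\Sigma$ of places. Let $E$ have degree $-h$ and spread at most $R$. For a reduced flag realizing the spread, $b_i=h/n+O_R(1)$, so the degrees $qb_i-b_j$ tend to infinity with $h$, uniformly in $E$. By Riemann--Roch, for large $h$ the space $\Hom(\Fr^*E,E)$ has $Q^{sh+n^2(1-\gamma)}$ elements. It also maps onto the matrices modulo any fixed effective divisor. Hence the reductions of a random $\ph$ at finitely many fixed places are uniform and independent.

We claim that the proportion of maps $\ph$ which fail to define a surjective pair tends to $0$. If $\ph$ is invertible at $\pp$, then $\ph$ is injective and $\rho$ is unramified at $\pp$. The Frobenius class of $\rho$ at $\pp$ is then determined by the Frobenius module over the residue field. By the equivalence of Section~\ref{lang} over that field, a conjugacy class $c$ of $G$ arises from the proportion $|c|/|G|$ of the invertible matrices. More than a quarter of all matrices are invertible. So at each place each class occurs with probability at least $1/(4|G|)$. Using sufficiently many places, we see that $\rho$ meets every class with probability as close to $1$ as we wish. A proper subgroup of a finite group cannot meet every class, and the claim follows.

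By Corollary~\ref{dens}, the proportion of maps $\ph$ which define a surjective pair that is maximal at all $\pp\in\Sigma$ therefore tends to
$$\prod_{\pp\in\Sigma}\prod_{j=0}^{n-1}\big(1-|\pp|^{-s-j}\big).$$
Now sum over $E$ with weights $1/|\Aut E|$ and divide by $Q^{sh}$. By Lemma~\ref{cusp}, omitting the bundles of spread greater than $R$ causes an error $O(\eta(R))$. By Lemma~\ref{tail}, omitting the conditions outside $\Sigma$ causes an error $O(\sum_{\pp\notin\Sigma}|\pp|^{-2})$. Letting first $h$, and then $R$ and $\Sigma$, grow, we obtain
$$\lim_{h\to\infty}\frac{\mathcal N(h)}{|G|\,Q^{sh}}=\frac{\beta\,Q^{n^2(1-\gamma)}}{\zeta(s)\zeta(s+1)\cdots\zeta(s+n-1)}.$$
Substituting \eqref{siegel} completes the proof.
\end{proof}

\section{A conjecture}

When $m$ and $d$ are both positive, our resolution depends on the choice of a log blow-up. We do not claim that it is an isomorphism over the whole smooth locus, and we have not computed its discrepancies. The wild McKay correspondence relates these discrepancies to the joint distribution of $a(\rho)$ and $a(\rho^*)$, where $\rho^*$ is the dual representation.

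\begin{conj}
For fixed $n$ and $q$, and $K=\F_Q((t))$ with $\F_q\subseteq\F_Q$, the series
$$\frac1{|G|}\sum_{\rho:\Gal_K\to G}T_1^{a(\rho)}\,T_2^{a(\rho^*)}$$
is a rational function of $T_1$, $T_2$ and $Q$.
\end{conj}

Theorem~\ref{mass} proves this after setting $T_1=1$ or $T_2=1$. It also proves the conjecture for $n=q=2$, where $V$ is self-dual.

\begin{thebibliography}{99}

\bibitem{Bha2007} \textsc{M. Bhargava}, Mass formulae for extensions of local fields, and conjectures on the density of number field discriminants. \textit{Int. Math. Res. Not.} (2007) rnm052.

\bibitem{BSW2015} \textsc{M. Bhargava, A. Shankar \& X. Wang}, Geometry-of-numbers methods over global fields I: prehomogeneous vector spaces. arXiv:1512.03035.

\bibitem{BK2011} \textsc{C. Bonnaf\'e \& G. Kemper}, Some complete intersection symplectic quotients in positive characteristic: invariants of a vector and a covector. \textit{J. Algebra} 335 (2011) 96--112.

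\bibitem{CSW2010} \textsc{H.E.A. Campbell, R.J. Shank \& D. Wehlau}, Vector invariants for the two dimensional modular representation of a cyclic group of prime order. \textit{Adv. Math.} 225 (2010) 1069--1094.

\bibitem{CT2019} \textsc{Y. Chen \& Z. Tang}, Vector invariant fields of finite classical groups. arXiv:1812.04781.

\bibitem{CW2017} \textsc{Y. Chen \& D. Wehlau}, Modular invariants of a vector and a covector: a proof of a conjecture of Bonnaf\'e and Kemper. \textit{J. Algebra} 472 (2017) 195--213.

\bibitem{CW2019} \textsc{Y. Chen \& D. Wehlau}, On invariant fields of vectors and covectors. arXiv:1708.01593.

\bibitem{DY2025} \textsc{R. Darda \& T. Yasuda}, The Batyrev--Manin conjecture for DM stacks II. Preprint (2025).

\bibitem{DH1971} \textsc{H. Davenport \& H. Heilbronn}, On the density of discriminants of cubic fields II. \textit{Proc. Roy. Soc. London Ser. A} 322 (1971) 405--420.

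\bibitem{Dic1911} \textsc{L. Dickson}, A fundamental system of invariants of the general modular linear group with a solution of the form problem. \textit{Trans. Amer. Math. Soc.} 12 (1911) 75--98.

\bibitem{ESZ2023} \textsc{J. Ellenberg, M. Satriano \& D. Zureick-Brown}, Heights on stacks and a generalized Batyrev--Manin--Malle conjecture. \textit{Forum Math. Sigma} 11 (2023) e14.

\bibitem{Fan2023} \textsc{L. Fan}, Crepant resolution of $\mathbb A^4/A_4$ in characteristic 2. \textit{Proc. Japan Acad. Ser. A} 99 (2023).

\bibitem{Gar2002} \textsc{F. Gardeyn}, A Galois criterion for good reduction of $\tau$-sheaves. \textit{J. Number Theory} 97 (2002) 447--471.

\bibitem{GS2025} \textsc{F. Gundlach \& B. Seguin}, Counting two-step nilpotent wildly ramified extensions of function fields. Preprint (2025).

\bibitem{HN1975} \textsc{G. Harder \& M.S. Narasimhan}, On the cohomology groups of moduli spaces of vector bundles on curves. \textit{Math. Ann.} 212 (1975) 215--248.

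\bibitem{Kato1989} \textsc{K. Kato}, Logarithmic structures of Fontaine--Illusie. In \textit{Algebraic analysis, geometry, and number theory}, Johns Hopkins Univ. Press (1989) 191--224.

\bibitem{Kato1994} \textsc{K. Kato}, Toric singularities. \textit{Amer. J. Math.} 116 (1994) 1073--1099.

\bibitem{Katz1973} \textsc{N. Katz}, $p$-adic properties of modular schemes and modular forms. \textit{Lecture Notes in Math.} 350, Springer (1973) 69--190.

\bibitem{KT2001} \textsc{S. Kumar \& J.F. Thomsen}, Frobenius splitting of Hilbert schemes of points on surfaces. \textit{Math. Ann.} 319 (2001) 797--808.

\bibitem{Laf1999} \textsc{L. Lafforgue}, Pavages des simplexes, sch\'emas de graphes recoll\'es et compactification des $\PGL_r^{n+1}/\PGL_r$. \textit{Invent. Math.} 136 (1999) 233--271. Erratum, 145 (2001) 619--620.

\bibitem{Laf2003} \textsc{L. Lafforgue}, Chirurgie des grassmanniennes. \textit{CRM Monograph Series} 19, Amer. Math. Soc. (2003).

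\bibitem{Lag2015} \textsc{T. Lagemann}, Distribution of Artin--Schreier--Witt extensions. \textit{J. Number Theory} 148 (2015) 288--310.

\bibitem{Lan1956} \textsc{S. Lang}, Algebraic groups over finite fields. \textit{Amer. J. Math.} 78 (1956) 555--563.

\bibitem{Niz2006} \textsc{W. Nizio\l}, Toric singularities: log-blow-ups and global resolutions. \textit{J. Algebraic Geom.} 15 (2006) 1--29.

\bibitem{Rei2005} \textsc{M. Reineke}, Cohomology of noncommutative Hilbert schemes. \textit{Algebr. Represent. Theory} 8 (2005) 541--561.

\bibitem{Ste1987} \textsc{R. Steinberg}, On Dickson's theorem on invariants. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987) 699--707.

\bibitem{WY2015} \textsc{M.M. Wood \& T. Yasuda}, Mass formulas for local Galois representations and quotient singularities I: a comparison of counting functions. \textit{Int. Math. Res. Not.} (2015) 12590--12619.

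\bibitem{Yam2021} \textsc{T. Yamamoto}, Crepant resolutions of quotient varieties in positive characteristics and their Euler characteristics. Preprint (2021).

\bibitem{Yas2014} \textsc{T. Yasuda}, The $p$-cyclic McKay correspondence via motivic integration. \textit{Compos. Math.} 150 (2014) 1125--1168.

\bibitem{Yas2017} \textsc{T. Yasuda}, The wild McKay correspondence and $p$-adic measures. \textit{J. Eur. Math. Soc.} 19 (2017) 3709--3743.

\end{thebibliography}
\end{document}
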